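\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Comment}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ran}{ran}

\title{The Secrecy Capacity of Gaussian MIMO Channels\\ with Arbitrary Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the secrecy capacity of the Gaussian multiple-input multiple-output (MIMO) wiretap channel with arbitrary causal square-summable impulse responses and arbitrary stationary Gaussian noises. For finite memory and nondegenerate noise, Shlezinger, Zahavi, Murin and Dabora expressed this capacity as a maximization over input spectra. Their formula does not extend to all stationary channels, and we show that two corrections suffice. The eavesdropper's noise must be replaced by its unpredictable part. If she listens forever, the input must also be confined to the directions spanned by finite pulses that she cannot detect perfectly. The only proviso is that, when the legitimate link has infinite capacity, she listens long enough to cover her own delay. This proviso cannot be dropped. The capacity is achieved with semantic security and exponentially small error. We also find the capacity at every pair of error and leakage levels under the per-symbol power constraint, and prove an exponential strong converse under the per-codeword constraint.
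\end{abstract}

\section{Introduction}
In a wiretap channel (WTC), a transmitter (Tx) sends a message to a receiver (Rx) and must hide it from an eavesdropper (Ev). The secrecy capacity of discrete memoryless WTCs was found in \cite{Wyner,CK}, and that of the scalar Gaussian WTC in \cite{LH}. The memoryless Gaussian MIMO WTC was solved in \cite{KW,OH,LS}, where \cite{LS} uses the channel enhancement method of \cite{WSS}.

Shlezinger, Zahavi, Murin and Dabora \cite[Thm.~1]{SZMD} extended the MIMO result to channels with memory. They assume that the impulse responses and the noise correlations have finite length and that the noises are nondegenerate. Their theorem concerns weak secrecy and vanishing error. These assumptions exclude autoregressive noise, long-range dependence, recursive filters and noiseless eavesdropper antennas. To our knowledge, \cite{SZMD} remains the most general spectral formula for this problem. Information-spectrum formulas \cite{Hayashi,BL} apply to general WTCs, but involve an optimization over sequences of input and auxiliary distributions. Even without an eavesdropper, the classical MIMO coding theorem of \cite{BW} restricts the strength of the memory; see \cite{LC}.

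Sharper statements are known for other Gaussian WTCs. Semantic security \cite{BTV} has been obtained for MIMO fading channels \cite{LVL}. Strong converses for degraded WTCs appear in \cite{TB,HTW}, and finite-blocklength bounds in \cite{YSP}. Under an expected power constraint the strong converse fails even without secrecy \cite{YCDP}.

\smallskip
{\bf\slshape Main Contributions:}
We remove both the finite-memory and the nondegeneracy assumptions from \cite[Thm.~1]{SZMD}. The noise spectra may be unbounded, rank deficient, zero on arbitrary sets, or have singular parts. In the observation model of \cite{SZMD}, the formula of that paper remains valid whenever the eavesdropper's noise satisfies Szeg\H{o}'s condition, with no condition on the receiver's noise. Otherwise it can fail, and we give the correct formula. We also treat an eavesdropper who never stops listening, which matters once the memory is infinite. In both settings we strengthen weak secrecy to semantic security, and determine the capacity for all nonvanishing error and leakage levels.

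The proof in \cite{SZMD} isolates blocks by guard intervals, which is impossible here. We use three other tools. The first is a finite-length bound whose constants do not depend on the channel. The second is a Hardy-space description of the inputs that can be hidden from the eavesdropper. The third is a determinant inequality which lets a causal filter suppress an unbounded signal-to-noise ratio (SNR) at a vanishing cost in rate.

Section~\ref{sec:model} sets up the problem, and Section~\ref{sec:main} states the theorem and derives it from four propositions. Section~\ref{sec:disc} contains examples and Section~\ref{sec:concl} concludes. The propositions are proved in the appendices.

\section{Notations and Problem Formulation}\label{sec:model}
\subsection{Notations}
Logarithms are natural, $\preceq$ is the positive semidefinite order, $\|\cdot\|_1$ is the trace norm, and ${\rm TV}$ is total variation distance, with values in $[0,1]$. The symbols $\mathbf N,\mathbf N_1,\mathbf N_2$ denote independent standard Gaussian vectors. For $K,A\succeq0$ we put
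\[
\ell(K,A)\triangleq\tfrac12\log\det(I+KA).
\]
An observation $Hx+\mathbf W$ with $\mathbf W\sim\mathcal N(0,C)$ has \emph{information matrix} $A=\lim_{\eta\downarrow0}H^T(C+\eta I)^{-1}H$, provided this limit is finite. It is then equivalent to $A^{1/2}x+\mathbf N$, and can be simulated from any such observation with a larger information matrix.

Functions of frequency are measurable and satisfy $f(-\omega)=\overline{f(\omega)}$. Pointwise statements about them hold almost everywhere. We write $\av f=\frac1{2\pi}\int_{-\pi}^{\pi}f\,d\omega$, $z=e^{-j\omega}$, and $\hat x=\sum_ix[i]z^i$. A matrix function is \emph{causal} if $f=\sum_{i\ge0}f[i]z^i$ with real square-summable coefficients. We also regard it as a power series, and write $f*x$ for convolution with its coefficients. The block Toeplitz matrix $T_n(f)$ has blocks $\av{fe^{j\omega(i-k)}}$, $0\le i,k<n$. For Hermitian $f$ we have $x^TT_n(f)x=\av{\hat x^Hf\hat x}$ and $\|T_n(f)\|_1\le n\av{\|f\|_1}$. For causal $f,g$, one of them bounded, $T_n(fg)=T_n(f)T_n(g)$.

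We use the following classical facts; see \cite{WM,Helson} for F1--F4 and \cite{LM,BLM} for F5.
\begin{itemize}
\item[F1.] (Wold.) A zero-mean stationary Gaussian process can be written as $\mathbf U=\Phi*\mathbf E+\mathbf U'$. Here $\mathbf E$ is standard white noise independent of $\mathbf U'$, and $\Phi$ is causal with $\Phi[0]$ injective ($\Phi$ may have no columns). The process $\mathbf U'$ and the variables $\mathbf E[i]$, $i<0$, are functions of $\mathbf U[i]$, $i<0$. If the density $S$ of the absolutely continuous spectrum satisfies Szeg\H{o}'s condition $\av{\log\det S}>-\infty$, then $\Phi$ is square and $\Phi\Phi^H=S$.
\item[F2.] If $f\ne0$ is scalar and causal, then $\log|f|$ is integrable. If $0<w\le1$ and $\log w$ is integrable, there is a causal $\phi$ with $|\phi|^2=w$ and $\log\phi[0]^2=\av{\log w}$.
\item[F3.] (Beurling--Lax.) A closed space of causal vector functions that is invariant under multiplication by $z$ equals $\{\Theta u:u\text{ causal}\}$ for a causal $\Theta$ with $\Theta^H\Theta=I$.
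\item[F4.] (Szeg\H{o}.) For integrable $a\succeq0$, $\frac1n\ell(I,T_n(a))\to\av{\ell(I,a)}$.
\item[F5.] Each of the events $\chi^2_N\ge N+2\sqrt{Nt}+2t$ and $\chi^2_N\le N-2\sqrt{Nt}$ has probability at most $e^{-t}$. The same holds for the event that a $1$-Lipschitz function of $\mathbf N$ exceeds its mean by $\sqrt{2t}$.
\end{itemize}

\subsection{Channel Model}
The input $\mathbf X[i]\in\R^{n_t}$ vanishes outside $0\le i<n$. The outputs are
\begin{equation}\label{eq:model}
\mathbf Y=H*\mathbf X+\mathbf W,\qquad \mathbf Z=G*\mathbf X+\mathbf U .
\end{equation}
Here $H$ and $G$ are arbitrary causal matrix functions, and $\mathbf W$ and $\mathbf U$ are arbitrary zero-mean stationary real Gaussian processes, independent of the message and the input. All terminals know the filters and the noise statistics. The Rx observes $\mathbf Y[i]$ for $0\le i<n$. The Ev observes $\mathbf Z[i]$ for all $i<n+d$, where $d\in\{0,1,\dots,\infty\}$ is a fixed \emph{extra listening time}. In particular she knows the initial state. The setting of \cite{SZMD} corresponds to $d=0$.

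By F1, the Ev can subtract $\mathbf U'$, which carries no information. From now on we therefore take $\mathbf U=\Phi*\mathbf E$. Her \emph{delay} $d_0$ is the least order of vanishing at $z=0$ among the nonzero minors of largest size of $[G,\Phi]$, with $d_0=0$ if this matrix is zero. Thus $d_0$ is always finite, and $d_0=0$ whenever $\big[G[0],\Phi[0]\big]$ has full row rank.

Let $S_W$ be the density of the absolutely continuous spectrum of $\mathbf W$. For $\eta>0$ define
\[
A_\eta\triangleq H^H(S_W+\eta I)^{-1}H,\qquad B_\eta\triangleq G^H(\Phi\Phi^H+\eta I)^{-1}G .
\]
These functions are integrable and increase as $\eta\downarrow0$. An expression containing $A$ or $B$, such as $v^HBv$ or $\ell(K,A)$, means its limit as $\eta\downarrow0$, which may be infinite.

We consider the per-symbol constraint of \cite{SZMD} and the per-codeword constraint:
\begin{align}
\E\|\mathbf X[i]\|^2&\le P\quad\text{for every }i,\label{eq:sym}\\
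\|\mathbf X\|^2\triangleq\textstyle\sum_i\|\mathbf X[i]\|^2&\le nP\quad\text{almost surely}.\label{eq:word}
\end{align}

\subsection{Definitions}
\begin{definition}
A code consists of a stochastic encoder for a message $M$, uniform on a finite set $\cM$, and a decoder. Its average and maximal error probabilities are $\epsilon_n$ and $\epsilon_n^{\max}$. With $\mathbf Z$ denoting all that the Ev observes, its leakages are
\[
\delta_n\triangleq{\rm TV}(P_{M\mathbf Z},P_MP_{\mathbf Z}),\qquad
\delta_n^{\max}\triangleq\max_{m,m'}{\rm TV}(P_{\mathbf Z|m},P_{\mathbf Z|m'}).
\]
\end{definition}
We have $\delta_n\le\delta_n^{\max}$, and $\delta_n^{\max}\to0$ is equivalent to semantic security \cite{BTV}.

\begin{definition}
Consider code sequences that satisfy \eqref{eq:sym}, with rate $\liminf\frac1n\log|\cM|$. The secrecy capacity $C_s$ is the supremum of the rates subject to $\epsilon_n\to0$ and $\frac1nI(M;\mathbf Z)\to0$. The capacity $C_s(\epsilon,\delta)$ is the supremum subject to $\limsup\epsilon_n\le\epsilon$ and $\limsup\delta_n\le\delta$.
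\end{definition}

\begin{definition}
The space $\cV(\omega)\subseteq\mathbb C^{n_t}$ of \emph{concealable directions} is defined as follows. If $d<\infty$, then $\cV(\omega)=\{v:v^HB(\omega)v<\infty\}$. If $d=\infty$, it is the span of the vectors $\hat x(\omega)$, over all finitely supported real sequences $x$ with $\av{\hat x^HB\hat x}<\infty$.
\end{definition}

\section{The Secrecy Capacity with Arbitrary Memory}\label{sec:main}
Define
\begin{equation}\label{eq:Psi}
\Psi(P)\triangleq\sup\Big\{\av{\ell(K,A)-\ell(K,B)}:\ K(\omega)\succeq0,\ \ \ran K(\omega)\subseteq\cV(\omega),\ \ \av{\tr K}\le P\Big\}.
\end{equation}
Lemma~\ref{lem:frame} in Appendix~\ref{app:B} shows that $\av{\ell(K,B)}$ is always finite here, and that $\Psi$ is concave. It is either finite everywhere or infinite for all $P>0$. Let $\Psi_0$ be the same function for $G=0$, which is the waterfilling value of the Tx--Rx link.

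\begin{theorem}\label{thm:main}
Consider any channel \eqref{eq:model} and any $P>0$. If $\Psi_0(P)=\infty$, assume that $d\ge d_0$.
\begin{enumerate}
\item[(i)] $C_s=\Psi(P)$. Every smaller rate is achieved by codes that satisfy both \eqref{eq:sym} and \eqref{eq:word}, and for which $\epsilon_n^{\max}$, $\delta_n^{\max}$ and $\max_{P_M}I(M;\mathbf Z)$ decay exponentially in $n$.
\item[(ii)] Let $\epsilon,\delta\in[0,1)$. If $\epsilon+\delta<1$, then
\begin{equation}\label{eq:ed}
C_s(\epsilon,\delta)=\sup_{\substack{P_1,P_2>0\\(1-\epsilon-\delta)P_1+\delta P_2\le P}}\min\{\Psi(P_1),\Psi_0(P_2)\}.
\end{equation}
Otherwise $C_s(\epsilon,\delta)=\Psi_0(P/(1-\epsilon))$. These values do not change if $\epsilon_n^{\max},\delta_n^{\max}$ replace $\epsilon_n,\delta_n$.
\item[(iii)] If $R>\Psi(P)$, there is a $c>0$ such that, for large $n$, every code with $\log|\cM|\ge nR$ that satisfies \eqref{eq:word} has $\epsilon_n+\delta_n\ge1-e^{-cn}$.
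\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:szego}
Suppose that the Ev's noise satisfies Szeg\H{o}'s condition. Then $d_0=0$, and $B=G^HS_U^{-1}G$, where $S_U$ is her noise spectral density. If $d<\infty$, or if $B$ is integrable, then $\cV=\mathbb C^{n_t}$ and \eqref{eq:Psi} is the expression in \cite[Thm.~1]{SZMD}.
\end{remark}

{\bf\slshape Proof Outline:}
We first bound the size of codes for an arbitrary finite-dimensional Gaussian WTC. We then remove the part of the input that the Ev learns exactly, and bound the remaining $n$-letter problem by \eqref{eq:Psi}. Finally, we construct codes by filtering a random Gaussian codebook.

\subsection{Finite-Length Bounds That Are Uniform over Channels}
Consider one use of a channel with input in $\R^N$ and finite information matrices $A$ at the Rx and $B$ at the Ev. Put
\[
C(A,B,E)\triangleq\max_{K\succeq0,\ \tr K\le E}\{\ell(K,A)-\ell(K,B)\}.
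\]

\begin{proposition}\label{pro:finite}
Let $E,t>0$ and $C=C(A,B,E)$.

(a) Consider a code whose encoder may also publish a random vector $\mathbf V$, seen by both the Rx and the Ev. Let $\epsilon$ and $\delta$ be its average error and leakage. Then
\begin{align}
\log|\cM|\ge C+3\sqrt{Nt}+2t\quad&\Longrightarrow\quad\Pr(\|\mathbf X\|^2\le E)\le\epsilon+\delta+3e^{-t},\label{eq:strong}\\
\E\|\mathbf X\|^2\le E\quad&\Longrightarrow\quad(1-\epsilon)\log|\cM|\le C+I(M;\mathbf Z,\mathbf V)+\log2.\label{eq:weak}
\end{align}

(b) There is a code, without $\mathbf V$, with $\|\mathbf X\|^2\le E$ and $\log|\cM|\ge C-4\sqrt{Nt}-5t-3$, whose maximal error and maximal leakage are at most $1440e^{-t}$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:A}. Part (a) combines channel enhancement \cite{WSS,LS} with the hypothesis-testing converse of \cite{HTW,YSP}. Part (b) uses channel resolvability \cite{Hayashi}. The channel-independent concentration of Gaussian information densities goes back to \cite{CP}.
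\end{IEEEproof}

\subsection{Reduction to Concealable Inputs}
\begin{proposition}\label{pro:red}
Under the assumption of Theorem~\ref{thm:main}, let $\Psi$ be finite. There are an $r\le n_t$ and a causal $n_t\times r$ function $\Theta$, with $\Theta^H\Theta=I$, such that:
\begin{enumerate}
\item[(a)] $\log(1+\tr\Theta^HA\Theta)$ is integrable, and every $v\in\ran\Theta(\omega)$ with $v^HB(\omega)v<\infty$ lies in $\cV(\omega)$;
\item[(b)] $T_n(\Theta)$ is injective, and $\log\det\big(T_n(\Theta)^TT_n(\Theta)\big)=o(n)$;
\item[(c)] for every code, the Ev can recover almost surely the component of $\mathbf X$ orthogonal to $\mathcal R_n\triangleq\ran T_n(\Theta)$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:B}.
\end{IEEEproof}

\subsection{The Spectral Upper Bound}
Restrict the input to $\mathcal R_n$ and use orthonormal coordinates there. Let $A_n$ be the information matrix of the Rx. Let $B_{n,\eta}$ be that of $\mathbf Z[0],\dots,\mathbf Z[n-1]$ after white noise of variance $\eta$ has been added.

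\begin{proposition}\label{pro:spec}
In the setting of Proposition~\ref{pro:red}, $A_n$ is finite, and for every $p>0$,
\[
\inf_{\eta>0}\ \limsup_{n\to\infty}\frac1nC(A_n,B_{n,\eta},np)\le\Psi(p).
\]
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:C}.
\end{IEEEproof}

\subsection{Achievability and Completion of the Proof}
\begin{proposition}\label{pro:ach}
The following hold for every channel and every $d$.

(a) Every rate $0<R<\Psi(P)$ is achieved by codes that satisfy \eqref{eq:sym} and \eqref{eq:word}, with exponentially small $\epsilon_n^{\max}$ and $\delta_n^{\max}$.

(b) Let $w_1,w_2\ge0$ and $P_1,P_2>0$ satisfy $w_1+w_2\le1$ and $w_1P_1+w_2P_2\le P$. Suppose that $0<R<\Psi_0(P_2)$, and that $R<\Psi(P_1)$ or $w_1=0$. Then $R$ is achieved under \eqref{eq:sym} with $\epsilon_n^{\max}\le1-w_1-w_2+o(1)$ and $\delta_n^{\max}\le w_2+o(1)$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:D}. Part (b) randomizes between a secret code, an ordinary code and silence. Randomization between an ordinary code and silence appears in \cite{HTW,YCDP}.
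\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{pro:ach}(a) gives the direct part of (i). The claim on mutual information follows from the continuity of entropy: for every $P_M$ we have $I(M;\mathbf Z)\le\tau\log|\cM|+h(\tau)$, where $h$ is the binary entropy and $\tau={\rm TV}(P_{M\mathbf Z},P_MP_{\mathbf Z})\le\delta_n^{\max}$. Proposition~\ref{pro:ach}(b), with $w_1=(1-\epsilon-\delta)^+$ and $w_2=\min\{\delta,1-\epsilon\}$, gives the direct part of (ii).

For the converses, suppose first that $\Psi$ is finite. Write $\mathbf X=\mathbf X'+\mathbf V$ with $\mathbf X'\in\mathcal R_n$ and $\mathbf V\perp\mathcal R_n$. The Ev can compute $\mathbf V$, subtract its response, keep the times $0,\dots,n-1$, and add white noise. Reveal $\mathbf V$ to the Rx as well. We obtain a code as in Proposition~\ref{pro:finite}(a) for $(A_n,B_{n,\eta})$, with $N=nr$ and with no larger error, leakage or energy. Now \eqref{eq:weak} and Proposition~\ref{pro:spec} give $C_s\le\Psi(P)$. If the rate exceeds $\Psi(p)$, then \eqref{eq:strong}, with a suitable $\eta$ and with $t=cn$ for small $c>0$, gives
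\begin{equation}\label{eq:tail}
\Pr(\|\mathbf X\|^2\le np)\le\epsilon_n+\delta_n+3e^{-cn}
\end{equation}
for large $n$. This proves (iii).

It remains to prove the converse of (ii). Let $R>0$ be finite and at most the rate of an admissible code sequence. Put $p_1=\sup\{p\ge0:\Psi(p)<R\}$ and $p_2=\sup\{p\ge0:\Psi_0(p)<R\}$, so that $p_2\le p_1$. For $0<p<p_1$, \eqref{eq:tail} holds. For $0<p<p_2$, we apply \eqref{eq:tail} to the channel with $G=0$, where the leakage is zero. Fatou's lemma gives
\[
P\ge\liminf_n\int_0^\infty\Pr(\|\mathbf X\|^2>np)\,dp\ge(1-\epsilon)p_2,
\]
and, when $\epsilon+\delta<1$, the stronger bound $P\ge(1-\epsilon-\delta)p_1+\delta p_2$. In the latter case, for any $\theta\in(0,1)$ there is a feasible pair in \eqref{eq:ed} with $P_1>\theta p_1$ and $P_2>\theta p_2$. By concavity, $\Psi(P_1)\ge\theta\Psi(P_1/\theta)\ge\theta R$, and likewise $\Psi_0(P_2)\ge\theta R$. When $\epsilon+\delta\ge1$, the same argument applies to $P_2=P/(1-\epsilon)$. Let $\theta\uparrow1$.
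\end{IEEEproof}

\section{Discussion and Examples}\label{sec:disc}
\subsection{Channels with Finite Memory}
In \cite{SZMD} the memory is $m<\infty$ and $\det S_U$ is a nonzero trigonometric polynomial, so Comment~\ref{rem:szego} applies. That paper takes the worst case over the last $m$ input and noise samples before time $0$. Our results hold under this convention too. For achievability, precede each codeword by $m$ zeros and let the Rx discard $m$ outputs. The value of the initial state then only shifts the Ev's observation by a known vector. For the converse, set the past inputs to zero and average over the past noise. Here one can take $\Theta=I$, so the proof uses only $\mathbf Z[0],\dots,\mathbf Z[n-1]$.

\subsection{Predictable Noise and the Listening Time}
Both corrections in \eqref{eq:Psi} are needed. Take the scalar channel with $H=G=1$, unit white noise at the Rx, and
\[
S_U(\omega)=10\exp(-|\omega|^{-s}),\qquad s>0 .
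\]
Since $S_U>1$ for $|\omega|\ge1$, the expression in \cite{SZMD} is positive for every $s$. If $s<1$ and $d<\infty$, it equals $C_s$. If $s\ge1$, then $\log S_U$ is not integrable, the noise is perfectly predictable, and $C_s=0$. If $d=\infty$, then $C_s=0$ for every $s$, because $\av{|\hat x|^2/S_U}=\infty$ for every nonzero trigonometric polynomial $\hat x$.

For a second example, let $n_t=2$ and let the Ev have one noiseless antenna, with $G=(1,g)$. For finite $d$, $\cV$ is spanned by the zero-forcing direction $(-g,1)^T$. For $d=\infty$ this remains true if $g$ is rational. If $g$ is not rational, no nonzero finite pulse is nulled, and $C_s=0$ whatever the Tx--Rx link is.

The proviso $d\ge d_0$ cannot be dropped. Take $Y[i]=X[i]$ and $Z[i]=X[i-k]$ without noise. Then $d_0=k$ and $\Psi=0$. If $d<k$, the last symbol never reaches the Ev, and $C_s=\infty$. Since $A$ and $B$ do not depend on $k$, no formula in terms of $A$ and $B$ covers the excluded case.

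\subsection{Time-Varying Channels}
Proposition~\ref{pro:finite} does not use stationarity. Applying it with a large constant $t$ gives the following analogue of the $n$-letter formula in \cite{CP}.
\begin{corollary}
Let $\epsilon,\delta>0$ with $\epsilon+\delta<1$. For any linear Gaussian WTC with finite $n$-block information matrices $A_n,B_n$, the largest code with error $\epsilon$ and leakage $\delta$ under \eqref{eq:word} satisfies
\[
\log|\cM|=C(A_n,B_n,nP)+O(\sqrt{n_tn}),
\]
with a constant that depends only on $\epsilon$ and $\delta$.
\end{corollary}
The order $\sqrt n$ is optimal, already for the scalar memoryless channel \cite{YSP}.

\section{Conclusions}\label{sec:concl}
The secrecy capacity of a stationary Gaussian MIMO WTC has a spectral formula without any restriction on the memory or the noise spectra. What changes beyond finite memory is the set of directions in which a signal can be concealed. This set depends on the predictability of the eavesdropper's noise and on how long she listens. Together with the waterfilling capacity, the same formula determines the first-order tradeoff between rate, error and leakage.

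\appendices

\section{Proof of Proposition~\ref{pro:finite}}\label{app:A}
In this appendix $A$ and $B$ are finite matrices. For a given $K$, write $\nabla_A=A(I+KA)^{-1}=(I+AK)^{-1}A$. This is the gradient of $2\ell(\cdot,A)$ at $K$. It satisfies $\nabla_A\succeq0$, $K^{1/2}\nabla_AK^{1/2}\prec I$ and $A=\nabla_A(I-K\nabla_A)^{-1}$. The next lemma is a form of the enhancement in \cite{LS} that needs no invertibility.

\begin{lemma}\label{lem:enh}
Let $A,B,K,\Lambda\succeq0$ be real or complex, and suppose that
\begin{equation}\label{eq:kkt}
\Omega\triangleq\Lambda+\nabla_B-\nabla_A\succeq0,\qquad\Omega K=0 .
\end{equation}
Then $\tilde A=A+\Omega$ satisfies $\tilde A\succeq B$, $\ell(K,\tilde A)=\ell(K,A)$ and $\nabla_{\tilde A}-\nabla_B=\Lambda$. Moreover $K^{1/2}\Lambda K^{1/2}\preceq I$, and $K$ maximizes $\ell(Q,A)-\ell(Q,B)-\frac12\tr\Lambda Q$ over $Q\succeq0$.
\end{lemma}
\begin{IEEEproof}
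We have $K\tilde A=KA$ and $\Omega(I+KA)=\Omega$. Hence $\ell(K,\tilde A)=\ell(K,A)$ and $\nabla_{\tilde A}=\nabla_A+\Omega=\nabla_B+\Lambda$. The bound on $K^{1/2}\Lambda K^{1/2}$ follows. For $0\le s\le1$, the matrix $Q_s=\nabla_B+s\Lambda$ satisfies $K^{1/2}Q_sK^{1/2}\prec I$. The path $Q_s(I-KQ_s)^{-1}$ runs from $B$ to $\tilde A$ and has derivative $(I-Q_sK)^{-1}\Lambda(I-KQ_s)^{-1}\succeq0$. Thus $\Delta\triangleq\tilde A-B\succeq0$.

Next, $\ell(Q,\tilde A)-\ell(Q,B)=\ell(\Sigma_Q,\Delta)$, where $\Sigma_Q=(I+QB)^{-1}Q$. This matrix is the least error covariance of a linear estimate of $\mathbf X\sim\mathcal N(0,Q)$ from $B^{1/2}\mathbf X+\mathbf N$. It is a minimum of affine functions of $Q$ in the order $\preceq$, and so is concave. The objective with $\tilde A$ in place of $A$ is therefore concave. It has zero gradient at $K$, dominates the original objective, and equals it at $K$.
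\end{IEEEproof}

\subsection{Proof of Part (a)}
Let $K$ attain $C$. It also maximizes the linearized objective $\tr(\nabla_A-\nabla_B)Q$ over the constraint set. Hence \eqref{eq:kkt} holds with $\Lambda=\lambda I$, where $\lambda=\lambda_{\max}(\nabla_A-\nabla_B)^+$, and $\lambda\tr K=\lambda E$. Put
\[
\mathbf Z=B^{1/2}\mathbf X+\mathbf N_1,\qquad\mathbf Y'=\Delta^{1/2}\mathbf X+\mathbf N_2 .
\]
This pair has information matrix $\tilde A\succeq A$, so we may assume that the decoder acts on $(\mathbf Y',\mathbf Z,\mathbf V)$.

Let $q(y'|z)$ be the conditional density of $\mathbf Y'$ given $\mathbf Z$ when $\mathbf X\sim\mathcal N(0,K)$. With $\Sigma=\Sigma_K$, its mean is $\Delta^{1/2}\Sigma B^{1/2}z$ and its covariance is $S=I+\Delta^{1/2}\Sigma\Delta^{1/2}$. Since $\frac12\log\det S=C$,
\[
\jmath\triangleq\log\frac{p(\mathbf Y'|\mathbf X)}{q(\mathbf Y'|\mathbf Z)}
=C+\tfrac12\|\Upsilon\mathbf X+\boldsymbol\Xi\|^2-\tfrac12\|\mathbf N_2\|^2 .
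\]
Here $\Upsilon=S^{-1/2}\Delta^{1/2}(I+KB)^{-1}$, and $\boldsymbol\Xi$ is a linear function of $(\mathbf N_1,\mathbf N_2)$. Using $(I+KB)(I+\Sigma\Delta)=I+K\tilde A$, we get
\[
\Upsilon^T\Upsilon=(I+BK)^{-1}(\tilde A-B)(I+K\tilde A)^{-1}=\nabla_{\tilde A}-\nabla_B=\lambda I .
\]
For $\mathbf X\sim\mathcal N(0,K)$, the vector $\Upsilon\mathbf X+\boldsymbol\Xi$ is standard Gaussian. So the covariance of $\boldsymbol\Xi$ is at most $I$ and has trace $N-\lambda E$. For every fixed $x$ it follows that
\begin{equation}\label{eq:mean}
\E\|\Upsilon x+\boldsymbol\Xi\|^2=N+\lambda(\|x\|^2-E).
\end{equation}

Now let $\mathbf X$ come from the code. If $\E\|\mathbf X\|^2\le E$, then
\[
I(M;\mathbf Y'|\mathbf Z,\mathbf V)\le I(\mathbf X;\mathbf Y'|\mathbf Z,\mathbf V)\le\E\jmath\le C,
\]
and Fano's inequality gives \eqref{eq:weak}.

For \eqref{eq:strong}, fix $x$ with $\|x\|^2\le E$. By \eqref{eq:mean} and F5, with probability at least $1-2e^{-t}$ we have both $\|\Upsilon x+\boldsymbol\Xi\|\le\sqrt N+\sqrt{2t}$ and $\|\mathbf N_2\|^2\ge N-2\sqrt{Nt}$. With $s=C+3\sqrt{Nt}+t$, this gives
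\[
\Pr(\|\mathbf X\|^2\le E)\le\Pr(\jmath\le s)+2e^{-t}.
\]
Let $w=\min\{1,1/(|\cM|P(M|\mathbf Z,\mathbf V))\}$, so that $\E w=1-\delta$. If $\mathbf Y'$ is drawn from $q(\cdot|\mathbf Z)$ instead, the decoded message $\hat M$ is independent of $M$ given $(\mathbf Z,\mathbf V)$. The mean of $w\mathbf 1\{\hat M=M\}$ is then at most $1/|\cM|$. Changing measure on the event $\{\jmath\le s\}$ yields
\[
\Pr(\jmath\le s)-\epsilon-\delta\le\E\big[w\mathbf 1\{\hat M=M,\ \jmath\le s\}\big]\le e^s/|\cM|\le e^{-t}.
\]

\subsection{Proof of Part (b)}
Let $\imath_A(x;y)$ and $\imath_B(x;z)$ be the information densities for the input law $\mathcal N(0,K)$, and put $\gamma=2\sqrt{Nt}+t$.

\begin{lemma}\label{lem:rc}
Let $\pi$ be $\mathcal N(0,K)$ conditioned on a set of probability $\rho$. Give each of $M_0$ messages $J$ independent codewords with law $\pi$, where
\[
\log J\ge\ell(K,B)+\gamma+2t,\qquad\log(M_0J)\le\ell(K,A)-\gamma-t .
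\]
The encoder sends one of the message's codewords, chosen uniformly. The decoder lists every message that has a codeword with $\imath_A>\ell(K,A)-\gamma$. For each $m$, on average over the codebook:
\begin{enumerate}
\item if $m$ is sent, it is missing from the list with probability at most $2e^{-t}/\rho$;
\item for any fixed $y$, another message is listed with probability at most $e^{-t}/\rho$;
\item $P_{\mathbf Z|m}$ is within total variation $3e^{-t}/\rho$ of the output law of $\pi$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Under the Gaussian input, $\imath_A-\ell(K,A)$ is half the difference of two $\chi_N^2$ variables. By F5, each of its tails beyond $\gamma$ has probability at most $2e^{-t}$, and hence at most $2e^{-t}/\rho$ under $\pi$. The same holds for $B$. This proves 1). For every $y$, the Gaussian mean of $e^{\imath_A(\cdot;y)}$ is $1$, so Markov's inequality and a union bound prove 2).

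For 3), split the density $e^{\imath_B}$ according to whether $\imath_B>\ell(K,B)+\gamma$. The upper part contributes at most $2e^{-t}/\rho$. The lower part has second moment at most $e^{\ell(K,B)+\gamma}$ under the product of $\pi$ and the Gaussian output law. By independence and the Cauchy--Schwarz inequality, it contributes at most $\frac12(e^{\ell(K,B)+\gamma}/J)^{1/2}\le e^{-t}$.
\end{IEEEproof}

Let $K$ attain $C$, and condition on $\|\mathbf X\|^2\le\tr K$. The centered variable $\zeta=\tr K-\|\mathbf X\|^2$ satisfies $\E\zeta^4\le15(\E\zeta^2)^2$. If $K\ne0$, H\"older's inequality gives $\rho\ge(\E|\zeta|)^2/(4\E\zeta^2)\ge1/60$. Take the smallest $J$ and the largest $M_0$ allowed by Lemma~\ref{lem:rc}. For some codebook, at least half of the messages have the three quantities in the lemma summing to at most $720e^{-t}$. Keep these messages. Then $\log|\cM|\ge C-2\gamma-3t-\log8$, which proves (b). If this bound is not positive, a single message suffices.

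\section{Proof of Proposition~\ref{pro:red}}\label{app:B}
\subsection{Two Preliminary Lemmas}
\begin{lemma}\label{lem:snr}
Let $L$ be bounded and causal, and let $u$ be supported on $0\le i<n$. Observe $(GL)*u+\mathbf U$ on a finite interval, with added white noise of variance $\eta>0$. The information matrix for $u$ increases to $T_n(L^HB_\eta L)$ as the interval increases to $\mathbb Z$. For the interval $[0,n)$, it differs from $T_n(L^HB_\eta L)$ by $o(n)$ in trace norm. The same holds for $H$, $\mathbf W$ and $A_\eta$.
\end{lemma}
\begin{IEEEproof}
Let $\nu$ be the spectral measure of the total noise, and let $S+\eta I$ be the density of its absolutely continuous part. For a square-summable signal $s$, the SNR on an interval is the maximum of $2f^Ts-\|\hat f\|_\nu^2$ over sequences $f$ supported there. Put $g=(S+\eta I)^{-1}\hat s$, but set $g=0$ on a symmetric Lebesgue-null set that carries the singular part of $\nu$. Then
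\[
2f^Ts-\|\hat f\|_\nu^2=\|g\|_\nu^2-\|g-\hat f\|_\nu^2 .
\]
Trigonometric polynomials are dense in $L^2(\nu)$. So the SNR increases to $\|g\|_\nu^2=\av{\hat s^H(S+\eta I)^{-1}\hat s}$, which is the first claim.

For the interval $[0,n)$, the difference of the two matrices is thus positive semidefinite. By stationarity and the first claim, its diagonal entries at time $i$ are bounded and tend to zero as $\min\{i,n-i\}\to\infty$. Its trace is therefore $o(n)$.
\end{IEEEproof}

Let $\mathbb F$ be the field of quotients of bounded causal scalar functions. By F2 with $w=1/(1+|f|^2)$, it contains every causal scalar $f$. Also by F2, its nonzero elements vanish only on null sets. Hence the rank of a matrix over $\mathbb F$ equals its pointwise rank. Taylor expansion embeds $\mathbb F$ in the field $\R((z))$ of formal Laurent series.

\begin{lemma}\label{lem:frame}
There is a bounded causal $D$ of full column rank, polynomial if $d=\infty$, such that $\ran D=\cV$ and $D^HBD$ is integrable. Every $K$ admitted in \eqref{eq:Psi} has $\av{\ell(K,B)}<\infty$, and $\Psi$ is concave. If $\Psi$ is finite, then $\av{\ell(\Pi,A)}<\infty$, where $\Pi$ is the orthogonal projector onto $\cV$.
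\end{lemma}
\begin{IEEEproof}
If $d<\infty$, then $\cV=\{v:Gv\in\ran\Phi\}$. Take a basis of the kernel of $[G,-\Phi]$ over $\mathbb F$ and clear denominators. This gives bounded causal $D,D'$ with $GD=\Phi D'$, whose stacked columns are pointwise a basis of the kernel. Thus $\ran D=\cV$ and $D^HBD\preceq D'^HD'$. Since $\Phi$ has full column rank, so does $D$.

If $d=\infty$, take as the columns of $D$ a maximal $\mathbb F$-independent family of the pulses that define $\cV$, delayed so as to be causal.

Let $D$ have $r$ columns. One of its $r\times r$ minors is nonzero, so F2 shows that $\log^+\|(D^HD)^{-1}\|$ is integrable. Hence so is
\[
\ell(\Pi,B)\le\tfrac r2\log\big(1+\|(D^HD)^{-1}\|\tr D^HBD\big).
\]
If $\ran K\subseteq\cV$, then $\ell(K,B)\le\ell(\Pi,B)+\frac12\tr K$, because $\det(I+KB')\le\det(I+K)\det(I+B')$ for $K,B'\succeq0$. This proves the finiteness claim. Taking $K$ to be a small multiple of $\Pi$ proves the last claim.

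For concavity, replace $A$ by $A_\eta$ and take two admissible spectra and $s\in(0,1)$. By Lyapunov's convexity theorem, some symmetric frequency set carries the fraction $s$ of both rate integrals and of both power integrals. Use the first spectrum on this set and the second elsewhere. This proves concavity for $A_\eta$, and $\Psi$ is the increasing limit as $\eta\downarrow0$.
\end{IEEEproof}

\subsection{Construction of $\Theta$ and Proof of (a) and (b)}
If $d<d_0$, then $\Psi_0$ is finite and we take $\Theta=I$. Part (a) follows from Lemma~\ref{lem:frame} for $G=0$, and (b) and (c) are trivial. Assume from now on that $d\ge d_0$.

Let $\mathcal H$ be the space of causal vector functions with values in $\cV$, and let $\Theta$ be given by F3. The columns of $D$ lie in $\mathcal H$, so $\ran\Theta=\cV$. Part (a) follows from Lemma~\ref{lem:frame}, since $\log(1+\tr\Theta^HA\Theta)\le2\ell(\Pi,A)$.

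The matrix $\Theta[0]$ is injective. Indeed, $\Theta[0]e=0$ implies $z^{-1}\Theta e\in\mathcal H$, so $z^{-1}e$ is causal and $e=0$. Therefore $\Gamma_n=T_n(\Theta)^TT_n(\Theta)\succ0$. Taking a Schur complement gives $\det\Gamma_n=\det\Gamma_{n-1}\det S_n$, where
\[
e^TS_ne=\min\{\|T_n(\Theta)u\|^2:u[0]=e\}.
\]
The matrices $S_n$ increase and are at most $I$. To prove (b), it suffices to show that $S_n\to I$.

Fix $e$ and let $u_n$ be the minimizers. A subsequence of $T_n(\Theta)u_n$ converges weakly in $\ell^2$ to some $x$ with $\|x\|^2\le\lim e^TS_ne$. As $\Theta[0]$ is injective, $u_n$ converges coefficientwise along this subsequence. So $\hat x=\Theta\hat u$ for a formal power series $\hat u$ with $u[0]=e$. All $(r+1)\times(r+1)$ minors of $[\Theta,\hat x]$ then vanish as power series, and hence as functions. Thus $\hat x\in\mathcal H$. It follows that $u\in\ell^2$ and $\|x\|=\|u\|\ge\|e\|$, as required.

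\subsection{Proof of (c)}
In each case we find a subspace $\mathcal D_n\subseteq\mathcal R_n$ such that the Ev learns the input modulo $\mathcal D_n$.

\emph{Case $d<\infty$.} The Ev knows the past innovations, so she can compute $T_{n+d}(G)x+T_{n+d}(\Phi)\mathbf E$. She learns $x$ modulo the space $\mathcal D_n$ of inputs for which $G\hat x\equiv\Phi\hat e\pmod{z^{n+d}}$ has a power series solution $\hat e$.

Over the ring $\R[[z]]$, the Smith form of $[G,-\Phi]$ has nonzero entries $z^{k_1},z^{k_2},\dots$ with $\sum_ik_i=d_0\le d$. In the Smith coordinates, a solution modulo $z^{n+d}$ has the corresponding entries divisible by $z^n$. Setting them to zero gives an exact solution that agrees with it modulo $z^n$. So every $x\in\mathcal D_n$ agrees modulo $z^n$ with a power series in the $\R((z))$-span of $D$. This is also the span of $\Theta$, so the series equals $\Theta\hat u$ for a Laurent series $\hat u$. Since $\Theta[0]$ is injective, $\hat u$ has no negative powers. Hence $x\in\mathcal R_n$.

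\emph{Case $d=\infty$.} Let $\mathcal D_n$ consist of the inputs with $\av{\hat x^HB\hat x}<\infty$. Their transforms lie in $\mathcal H$, so $\mathcal D_n\subseteq\mathcal R_n$. Let $B^{(k)}$ be the information matrix for $x$ on the interval $[-k,k]$, with added noise of variance $1/k$. By Lemma~\ref{lem:snr}, $x^TB^{(k)}x\uparrow\av{\hat x^HB\hat x}$. Let $\Sigma_k=(I+B^{(k)})^{-1}$, which decreases to a limit $\Sigma$. For $k\ge m$ we have $\Sigma_kB^{(m)}\Sigma_k\preceq I$. Letting $k\to\infty$ and then $m\to\infty$ shows that $\ran\Sigma\subseteq\mathcal D_n$. Thus $\Sigma_kv\to0$ for every $v\perp\mathcal D_n$.

The Ev can form $B^{(k)}x+(B^{(k)})^{1/2}\mathbf N$. Multiplying by $v^T\Sigma_k$ gives an estimate of $v^Tx$ with mean square error at most $(v^T\Sigma_kx)^2+v^T\Sigma_kv\to0$. These estimates converge in probability for every $x$, and so for every code. Therefore $v^T\mathbf X$ is almost surely a function of her observation and her own added noise.

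\section{Proof of Proposition~\ref{pro:spec}}\label{app:C}
For finite $a,b\succeq0$ and $\Lambda\succ0$, define
\[
F(a,b,\Lambda)\triangleq\max_{Q\succeq0}\{\ell(Q,a)-\ell(Q,b)-\tfrac12\tr\Lambda Q\},\qquad F_\lambda(a,b)\triangleq F(a,b,\lambda I),
\]
where $Q$ may be complex. The maximum exists, because $\ell(Q,a)$ grows logarithmically.

\begin{lemma}\label{lem:F}
Every maximizer satisfies $Q\preceq\Lambda^{-1}$. Furthermore,
\begin{align}
|F_\lambda(a,b)-F_\lambda(a',b')|&\le\tfrac1{2\lambda}\big(\|a-a'\|_1+\|b-b'\|_1\big),\label{eq:lip}\\
F(a,b,\lambda\Gamma)&\le F_\lambda(a,b)-\tfrac12\log\det\Gamma\qquad\text{for }0\prec\Gamma\preceq I.\label{eq:det}
\end{align}
For integrable matrix functions $a,b\succeq0$,
\begin{equation}\label{eq:toep}
\limsup_n\tfrac1nF_\lambda(T_n(a),T_n(b))\le\av{F_\lambda(a,b)}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
A maximizer satisfies the first-order conditions \eqref{eq:kkt}, so Lemma~\ref{lem:enh} gives $Q\preceq\Lambda^{-1}$. The gradient of $\ell(Q,\cdot)$ has operator norm at most $\|Q\|/2$, which gives \eqref{eq:lip}.

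For $\Lambda\preceq\Lambda'$, using the maximizer for $\Lambda$ in the problem for $\Lambda'$ gives
\[
F(a,b,\Lambda)-F(a,b,\Lambda')\le\tfrac12\tr\big((\Lambda'-\Lambda)\Lambda^{-1}\big).
\]
Sum this over finer and finer subdivisions of the segment from $\lambda\Gamma$ to $\lambda I$. The sums converge to the increment of $\frac12\log\det\Lambda$, proving \eqref{eq:det}.

A direct sum of maximizers satisfies \eqref{eq:kkt}. By Lemma~\ref{lem:enh}, $F_\lambda$ is therefore additive over direct sums. Suppose that $a$ and $b$ are trigonometric polynomials of degree $m$. As in \cite{SZMD}, we pass to circulants: $T_n(a)$ and $T_n(b)$ are principal submatrices of block circulants with $n+m$ blocks. Padding $Q$ with zeros and applying the discrete Fourier transform gives
\[
F_\lambda(T_n(a),T_n(b))\le\sum_{k=0}^{n+m-1}F_\lambda(a(\omega_k),b(\omega_k)),\qquad\omega_k=\frac{2\pi k}{n+m}.
\]
The summand is continuous in frequency, so \eqref{eq:toep} holds for polynomials. In general, the Fej\'er means of $a$ and $b$ are positive semidefinite and converge in $L^1$. By \eqref{eq:lip}, both sides of \eqref{eq:toep} are continuous in $L^1$.
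\end{IEEEproof}

\emph{Step 1: Suppressing the large SNRs.} Fix $\lambda,\eta,\theta>0$ and put $\alpha=\tr\Theta^HA\Theta$. By Proposition~\ref{pro:red}(a) and F2, there is a causal $\phi$ with
\[
|\phi|^2=\frac1{1+\theta\alpha},\qquad-\log\phi[0]^2=\kappa_\theta\triangleq\av{\log(1+\theta\alpha)}.
\]
Dominated convergence gives $\kappa_\theta\to0$ as $\theta\downarrow0$. Let $L=\phi\Theta$. Then $a=L^HAL$ is bounded and $b=L^HB_\eta L$ is integrable.

The matrix $T_n(\phi I)$ is triangular, with diagonal $\phi[0]\ne0$. So we can parametrize $\mathcal R_n$ by $x=T_n(L)u$. The energy of $x$ is $u^T\Gamma u$, where $\Gamma=T_n(L)^TT_n(L)\preceq I$. By Proposition~\ref{pro:red}(b),
\[
-\log\det\Gamma=nr\kappa_\theta+o(n).
\]
Let $a_n$ and $b_n$ be the matrices $A_n$ and $B_{n,\eta}$ in the coordinates $u$. Lemma~\ref{lem:snr}, with the Rx's added noise tending to zero, gives $a_n\preceq T_n(a)$. In particular $A_n$ is finite. The same lemma gives $\|b_n-T_n(b)\|_1=o(n)$. By \eqref{eq:det} and \eqref{eq:lip},
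\begin{align*}
C(A_n,B_{n,\eta},np)&\le\tfrac12\lambda np+F(a_n,b_n,\lambda\Gamma)\\
&\le\tfrac12\lambda np+F_\lambda(T_n(a),T_n(b))+\tfrac12nr\kappa_\theta+o(n).
\end{align*}
Since $|\phi|\le1$, the substitution $Q\mapsto|\phi|^2Q$ shows that $F_\lambda(a,b)\le f_\eta\triangleq F_\lambda(\Theta^HA\Theta,\Theta^HB_\eta\Theta)$ pointwise. Apply \eqref{eq:toep} and let $\theta\downarrow0$:
\begin{equation}\label{eq:step1}
\limsup_n\tfrac1nC(A_n,B_{n,\eta},np)\le\tfrac12\lambda p+\av{f_\eta}.
\end{equation}

\emph{Step 2: Removing the added noise.} At each frequency, $f_\eta$ is the maximum of a continuous objective on the compact set $\{0\preceq Q\preceq I/\lambda\}$. These objectives decrease as $\eta\downarrow0$. By compactness, their maxima decrease to the maximum $f_0$ of the limit objective. Since $0\le f_\eta\le\frac r2\log(1+\alpha/\lambda)$, we have $\av{f_\eta}\to\av{f_0}$.

The limit objective is a countable infimum of functions that are measurable in $\omega$ and continuous in $Q$. It therefore has a measurable maximizer $Q(\omega)$ \cite[Ch.~14]{RW}, which we select on $[0,\pi]$ and extend by conjugation. Put $K=\Theta Q\Theta^H$. As $f_0\ge0$, the term $\ell(K,B)$ is finite, so Proposition~\ref{pro:red}(a) gives $\ran K\subseteq\cV$. With $p'=\av{\tr K}$, we obtain
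\[
\av{f_0}\le\Psi(p')-\tfrac12\lambda p' .
\]
Let $\lambda_0/2\ge0$ be a supergradient of $\Psi$ at $p$. For $\lambda>\lambda_0$, the right side is at most $\Psi(p)-\frac12\lambda_0p$. Insert this in \eqref{eq:step1} and let $\lambda\downarrow\lambda_0$.

\section{Proof of Proposition~\ref{pro:ach}}\label{app:D}
\emph{Step 1: A causal precoder.} Choose $K$ in \eqref{eq:Psi} with value greater than $R$. Write $K=DQD^H$, with $D$ from Lemma~\ref{lem:frame}. By monotone convergence, the value remains greater than $R$ if we set $Q=0$ where $\|Q\|$ is very large, multiply $Q$ by a constant slightly below $1$, and replace $A$ by $A_\eta$ for small $\eta$.

The Fej\'er means $q_k$ of $Q^{1/2}$, of degree $k$, converge boundedly almost everywhere. Both $D^HA_\eta D$ and $D^HBD$ are integrable. By dominated convergence, for large $k$ the bounded causal function $L=z^kDq_k$ satisfies
\begin{equation}\label{eq:prec}
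\av{\tr LL^H}<P,\qquad\av{\ell(I,a)-\ell(I,b)}>R,
\end{equation}
where $a=L^HA_\eta L$ and $b=L^HBL$ are integrable. If $d=\infty$, then $L$ is a polynomial.

\emph{Step 2: A finite-dimensional channel.} Let $\mathcal U_n$ be the space of sequences $u$ supported on $[0,n)$ for which $L*u$ vanishes on $[n,n+d)$. Its codimension is bounded, because either $d$ is finite or $L$ is a polynomial. To send $u\in\mathcal U_n$, transmit $x=T_n(L)u$. This agrees with $L*u$ at all times before $n+d$.

By Lemma~\ref{lem:snr}, every finite part of the Ev's observation has information matrix at most $T_n(b)$. The total variation between two laws of her whole observation is the supremum over finite parts. So it suffices to obtain secrecy against the matrix $T_n(b)$.

The Rx adds white noise of variance $\eta$. Its information matrix is then within $o(n)$ of $T_n(a)$ in trace norm. Both matrices have trace $O(n)$. By eigenvalue interlacing, restricting them to $\mathcal U_n$ changes $\ell(I,\cdot)$ by $O(\log n)$. By F4, a standard Gaussian input on $\mathcal U_n$ therefore gives the mutual informations $n\av{\ell(I,a)}+o(n)$ and $n\av{\ell(I,b)}+o(n)$.

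\emph{Step 3: Proof of (a).} For this input, $\E\|\mathbf X[i]\|^2\le\av{\tr LL^H}<P$ for every $i$, and $\|\mathbf X\|^2$ has variance $O(n)$. The event $\|\mathbf X\|^2\le nP$ thus has probability $\rho\to1$. Condition on this event and apply Lemma~\ref{lem:rc}, with $M_0=2\lceil e^{nR}\rceil$ and $t=cn$. By \eqref{eq:prec}, this is possible for small $c>0$.

Call a message \emph{good} if its three quantities in Lemma~\ref{lem:rc} are at most $e^{-cn/2}$ and, for every $i$, the average of $\|x[i]\|^2$ over its $J$ codewords is at most $P$. For large $n$, each such average has mean below $P$ by a fixed margin, and variance $O(1/J)$. As $J$ grows exponentially, the Markov and Chebyshev inequalities show that a message is good with probability tending to one. For some codebook, at least half of the messages are good. Keeping them proves (a).

\emph{Step 4: Proof of (b).} Draw two independent codebooks for the same $M_0$ messages, with a common $\eta$. The first is the one above for power $P_1$, and is omitted if $w_1=0$. The second is the one above for power $P_2$ and the channel with $G=0$. Independently of the message, the encoder uses codebook $k$ with probability $w_k$, and otherwise sends zero. The decoder merges the two lists and outputs the result if it is a single message.

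Item 2) of Lemma~\ref{lem:rc} holds for every fixed observation, so it bounds the false entries of both lists whichever codebook was used. Include these probabilities in the definition of a good message, and keep half of the messages as before. The per-symbol power is at most $w_1P_1+w_2P_2\le P$. The maximal error is at most $1-w_1-w_2+o(1)$. By convexity of total variation, $\delta_n^{\max}\le w_2+o(1)$.

\end{document}
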